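\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\hp}{\hat p}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The critical window of the asymmetric random Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aigner-Horev and Person proved that the random set $[n]_p$ has the asymmetric Rado property for matrices $A_1,\dots,A_r$ once $p\ge Cn^{-1/m(A_1,A_2)}$, and conjectured that this is the threshold. We determine how fast the transition takes place. For a class of systems with $m(A_1)>m(A_2)$, which includes arithmetic progressions of lengths $k_1>k_2\ge\dots\ge k_r\ge3$, the critical window has relative width of order exactly $n^{-(1-1/m(A_2))/2}$. In particular, the threshold is sharp.

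We deduce this from a theorem on colouring random induced subhypergraphs. The same theorem determines the order of the critical window at the Kohayakawa--Kreuter threshold for a family of graphs that includes complete bipartite graphs and even cycles of length at least six.
\end{abstract}
\maketitle

\section{Introduction}

The order of magnitude of the threshold is now known for many Ramsey properties of random structures, beginning with the theorem of R\"odl and Ruci\'nski~\cite{RR95} for graphs and the random Rado theorem~\cite{FRS,RR97} for the integers. Much less is known about the transition itself. This paper concerns its width.

A \emph{Rado matrix} is an $\ell\times k$ integer matrix $A$ of rank $\ell\ge1$ that is partition-regular and for which $Ax=0$ has a solution in distinct positive integers. From now on, solutions have distinct positive entries. For $I\subseteq[k]$ let
\[
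d_A(I):=|I|-\rk A+\rk A_{[k]\sm I},
\]
where $A_J$ consists of the columns indexed by $J$. This is the dimension of the projection of $\ker A$ to the coordinates in $I$. Put
\[
m(A):=\max_{|I|\ge2}\frac{|I|-1}{d_A(I)-1},\qquad
m(A,B):=\max_{|I|\ge2}\frac{|I|}{d_A(I)-1+1/m(B)}.
\]
We write $X\to(A_1,\dots,A_r)$ if every $r$-colouring of $X$ has, for some $i$, a solution of $A_ix=0$ in colour $i$. The set $[n]_p$ contains each element of $[n]$ independently with probability $p$, and a.a.s.\ means with probability tending to $1$.

\begin{theorem}[Aigner-Horev and Person~\cite{AHP}]\label{thm:AHP}
For Rado matrices with $m(A_1)\ge\dots\ge m(A_r)$ there is $C$ such that a.a.s.\ $[n]_p\to(A_1,\dots,A_r)$ whenever $p\ge Cn^{-1/m(A_1,A_2)}$.
\end{theorem}

They conjectured the matching $0$-statement, that the property a.a.s.\ fails for $p\le cn^{-1/m(A_1,A_2)}$ with some $c>0$. Zohar~\cite{Zoh} proved it for arithmetic progressions, and Hancock and Treglown~\cite{HT} proved it for single equations.

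For an increasing property, let $p_\eps$ be the value of $p$ at which it has probability $\eps$. The interval $[p_\eps,p_{1-\eps}]$ is the \emph{critical window}, and the threshold is \emph{sharp} if the window has length $o(p_{1/2})$ for every fixed $\eps$. Sharpness of symmetric Ramsey properties was established, by means of Friedgut's criterion~\cite{Fri}, in~\cite{FRRT,FHPS,SS} and then for any number of colours by Friedgut, Kuperwasser, Samotij and Schacht~\cite{FKSS}. Their arithmetic results require a cyclic group in place of $[n]$. Asymmetric vertex-Ramsey properties are treated in~\cite{HHK}. These results do not determine the order of the window. Our main result does so, in $[n]$, under the following conditions.

\begin{definition}\label{def:bal}
Let $A$ be an $\ell\times k$ Rado matrix with columns $A^1,\dots,A^k$. It is \emph{invariant} if its columns sum to zero, and \emph{balanced} if $I=[k]$ attains $m(A)$. It is \emph{strongly balanced} if for every solution $x$, every $1\le t\le k-2$, and all disjoint nonempty $J_1,\dots,J_t$ whose union is a proper subset of $[k]$, the $2t$ vectors
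\[
\sum_{j\in J_i}A^j,\qquad \sum_{j\in J_i}x_jA^j\qquad(i\in[t])
\]
span a space of dimension greater than $t\ell/(k-1)$.
\end{definition}

For singletons $J_i$ the last condition is the usual strict balancedness. Every Rado matrix with a two-dimensional kernel is strongly balanced (Lemma~\ref{lem:examples}). This includes the systems of van der Waerden, Schur and Brauer.

\begin{theorem}[Main result]\label{thm:Rado}
Let $r\ge2$ and let $A_1,\dots,A_r$ be Rado matrices with $m(A_1)>m(A_2)\ge\dots\ge m(A_r)$, where $A_1$ is invariant and balanced and $A_2$ is strongly balanced. Put $\hp:=n^{-1/m(A_1,A_2)}$. Suppose that for every fixed $s$, a.a.s.\ no $S\subseteq[n]_{\hp}$ with $|S|\le s$ satisfies $S\to(A_1,A_2)$.

Then the conjectured $0$-statement holds for $[n]_p\to(A_1,\dots,A_r)$, and for every fixed $0<\eps<1/2$,
\[
p_{1-\eps}-p_\eps=\Theta\Big(\hp\cdot n^{-\frac12\left(1-\frac1{m(A_2)}\right)}\Big).
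\]
\end{theorem}

The hypothesis on small sets follows from the $0$-statement for $(A_1,A_2)$ (Remark~\ref{rem:thin}). It is therefore necessary when $r=2$, and it holds for single equations by~\cite{HT} and for progressions by~\cite{Zoh}.

\begin{corollary}\label{cor:vdW}
Let $k_1>k_2\ge\dots\ge k_r\ge3$. For the property that every $r$-colouring of $[n]_p$ has, for some $i$, a $k_i$-term arithmetic progression in colour $i$, and for every fixed $0<\eps<1/2$,
\[
p_{1-\eps}-p_\eps=\Theta\Big(n^{-\frac{k_2}{k_1(k_2-1)}}\cdot n^{-\frac{k_2-2}{2(k_2-1)}}\Big).
\]
\end{corollary}

For example, with lengths $4$ and $3$ the threshold has order $n^{-3/8}$ and the window has order $n^{-5/8}$.

The exponent has a simple meaning. At the threshold, $[n]_p$ contains about $M=n^{1-1/m(A_2)}$ solutions of $A_1x=0$, and elements outside these solutions may be given colour $1$ and ignored. The theorem says that the transition is complete once the expected number of solutions has grown by a bounded number of standard deviations $\sqrt M$.

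There is a parallel statement for graphs. Let $m_2(F)$ be the maximum of $(e(F')-1)/(v(F')-2)$ over subgraphs $F'$ with at least three vertices. Call $F$ \emph{$2$-balanced} if $F$ attains the maximum, and \emph{strictly} so if no proper subgraph does. Let $m_2(F_1,F_2)$ be the maximum of $e(F')/(v(F')-2+1/m_2(F_2))$ over $F'\subseteq F_1$ with an edge. Kohayakawa and Kreuter~\cite{KK} conjectured that, if $m_2(F_1)\ge\dots\ge m_2(F_r)$ and $m_2(F_2)>1$, then $G(n,p)\to(F_1,\dots,F_r)$ holds a.a.s.\ for $p\ge Cn^{-1/m_2(F_1,F_2)}$ and fails a.a.s.\ for $p\le cn^{-1/m_2(F_1,F_2)}$. The first half was proved by Mousset, Nenadov and Samotij~\cite{MNS}, and the second was completed by Christoph, Martinsson, Steiner and Wigderson~\cite{CMSW}.

\begin{theorem}\label{thm:graphs}
Let $F_1,\dots,F_r$ be graphs without isolated vertices such that $m_2(F_1)>m_2(F_2)\ge\dots\ge m_2(F_r)$ and $m_2(F_2)>1$. Suppose that $F_1$ is $2$-balanced and $F_2$ is strictly $2$-balanced. Suppose also that, for every edge $xy$ of $F_1$, the graph $F_1-\{x,y\}$ has two disjoint edges and admits a homomorphism from $F_1$. Then, for $G(n,p)\to(F_1,\dots,F_r)$ and every fixed $0<\eps<1/2$,
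\[
p_{1-\eps}-p_\eps=\Theta\Big(n^{-\frac1{m_2(F_1,F_2)}}\cdot n^{-1+\frac1{2m_2(F_2)}}\Big).
\]
\end{theorem}

One may take for $F_1$ any $K_{a,a}$ or $C_{2a}$ with $a\ge3$, or any complete multipartite graph with at least three parts, all of the same size $a\ge2$.

The closest precedent for our argument is the recent work on random $k$-SAT. Carenini~\cite{Car} bounded its window polynomially, and OpenAI~\cite{OAI} showed that its hitting time has linear variance, matching a lower bound of Wilson~\cite{Wil}; see also~\cite{Gam}. From that work we take the use of the Efron--Stein inequality for a lifetime, and the control of frozen variables through shortened clauses. Those proofs rely on the independence of the clauses. Solutions in a random set are far from independent, since a few of their entries determine the rest.

We get around this by running an auxiliary process that adds independent uniform points and forbids them colour $1$. We show that the time the set survives under this process fluctuates by $O(\sqrt M)$, and that each new solution of $A_1x=0$ shortens it by a constant on average. The second step compares two derivatives, in the spirit of Aizenman and Grimmett~\cite{AG}, and uses Szemer\'edi's theorem only for sets of constant density. Our local analysis adapts the growth sequences used for $0$-statements~\cite{MSSS,NS,HT} and the closure operation of Shelah and Spencer~\cite{ShSp}.

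Section~\ref{sec:tech} states a general theorem on hypergraphs, and Section~\ref{sec:proof} proves it. Section~\ref{sec:aux} contains the counting estimates for matrices. Section~\ref{sec:apps} deduces the results above, and Section~\ref{sec:end} discusses what remains open.

\section{Main technical result}\label{sec:tech}

Let $H_1,\dots,H_r$ be hypergraphs with nonempty edges on a set $V$ of size $N=N(n)\to\infty$. We assume that $H_1$ is $k_1$-uniform and $H_2$ is $k_2$-uniform, with $k_1,k_2\ge3$ fixed. Edges of $H_i$ are \emph{$i$-edges}, and $\Delta_j(H_i)$ is the largest number of them through $j$ given points. A colouring of a subset of $V$ is \emph{proper} if no $i$-edge is entirely of colour $i$, for any $i$. A set with no proper $r$-colouring is \emph{Ramsey}. Colours $1$ and $2$ are called red and blue. Write $\pi(p):=\PP(V_p\text{ is Ramsey})$.

Fix $\hp=o(1)$ and put
\[
M:=e(H_1)\,\hp^{k_1},\qquad q:=M/N.
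\]
We assume that $q\le\hp$ and $M\ge N^{3\gamma}$, where $\gamma>0$ is a constant. We require four properties.

\medskip\noindent\textsc{Tameness.}
This says that the relevant part of the random set is locally a tree. A \emph{marked set} is a set $T$ with a distinguished subset $T^*$ of \emph{marks}. Its \emph{weight} is $\wt(T):=\hp^{|T\sm T^*|}q^{|T^*|}$. A \emph{cluster} is a marked set that is either a single mark or the union of a connected family of $1$-edges. It is \emph{simple} if it is a single mark or an unmarked $1$-edge.

A \emph{step} from $U\subseteq V$ is a nonempty marked set $T$ disjoint from $U$, together with a \emph{defining edge} $e$ that meets $U$, of one of two types.
\begin{itemize}
\item[(1)] $e$ is a $1$-edge and $T=e\sm U$.
\item[(2)] $e$ is a $2$-edge, and $T$ is given as a union of disjoint clusters that each meet $e$ and together cover $e\sm U$.
\end{itemize}
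A step is \emph{regular} if it has type (2) and has $k_2-1$ clusters, all simple. Each cluster then meets $e$ in one point, its \emph{entry}. All other steps are \emph{irregular}. We require:
\begin{itemize}
\item[(T1)] $\Delta_1(H_1)\hp^{k_1}=O(q)$ and $\Delta_1(H_2)q^{k_2-1}=O(1)$.
\item[(T2)] $\Delta_2(H_1)\hp^{k_1}=O(qM^{-1/2}N^{-\gamma})$ and $\Delta_{k_2-1}(H_2)=O(1)$.
\item[(T3)] For fixed $s$ and $|U|\le s$, the irregular steps from $U$ with at most $s$ points have total weight $O_s(N^{-\gamma})$.
\end{itemize}

\medskip\noindent\textsc{Spreadness.}
This says that each $1$-edge has a part that is spread out independently of its entry. We require sets $L(a,v)\subseteq a\sm\{v\}$, for all $1$-edges $a$ and all $v\in a$, and a probability measure $\nu$ on the subsets of $V$, with the following properties.
\begin{itemize}
\item[(S1)] For all $v,z\in V$, the $1$-edges $a\ni v$ with $z\in L(a,v)$ number $O(\hp^{-k_1}q/N)$.
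\item[(S2)] For all $u\in V$ and $L\subseteq V$, the triples $(b,v,a)$ in which $b\ni u$ is a $2$-edge, $v\in b\sm\{u\}$, and $a\ni v$ is a $1$-edge with $L(a,v)=L$ number $O(\hp^{-k_1}q^{2-k_2}\nu(L))$.
\item[(S3)] For all $G\subseteq V$ we have $\Lambda(G):=\nu\{L:L\subseteq G\}=O(|G|^2/N^2)$.
\end{itemize}

\medskip\noindent\textsc{Supersaturation.}
For every $\eta>0$ there is $\zeta>0$ such that, for large $n$, every $G\subseteq V$ with $\Lambda(G)\ge\eta$ satisfies $e(H_1[G])\ge\zeta e(H_1)$.

\medskip\noindent\textsc{Non-local Ramseyness.}
There is a constant $\lambda_0$ with $\pi(\lambda_0\hp)\to1$. Moreover, for every fixed $s$, a.a.s.\ every subset of $V_{\hp}$ of size at most $s$ has a proper red--blue colouring.

\begin{remark}\label{rem:thin}
The last condition is unchanged if $\hp$ is multiplied by a positive constant. Indeed, a set of size at most $s$ survives a random thinning of density $\rho$ with probability at least $\rho^s$.
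\end{remark}

\begin{theorem}[Main technical result]\label{thm:main}
Under these four conditions there are $c,C>0$ such that $\pi(c\hp)\to0$ and, for every fixed $0<\eps<1/2$ and all large $n$,
\[
c(1-2\eps)M^{-1/2}\le\log\frac{p_{1-\eps}}{p_\eps}\le C\eps^{-3/2}M^{-1/2}.
\]
In particular, $p_{1-\eps}-p_\eps=\Theta(\hp M^{-1/2})$.
\end{theorem}

\section{A precolouring argument}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Let $R:=V_p$, where $p=\lambda\hp$ and $0<\lambda\le\lambda_0$. Independently, let uniform random points of $V$ arrive at the times of a Poisson process of rate $1$, and let $Q_t$ be the set of points that have arrived by time $t$. Fix $\kappa\ge1$ and put
\[
\tau:=\kappa\sqrt M,\qquad \bQ:=(Q_t)_{t\le\tau}.
\]
Implicit constants do not depend on $\kappa$ or $\lambda$. The terms $o(\cdot)$, and the meaning of ``large $n$'', may depend on $\kappa$, but are uniform in $\lambda$. Set
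\[
g:=\lceil1/\gamma\rceil,\quad s_0:=k_1k_2(k_2+1)g^2,\quad s_1:=s_0+2k_1k_2,\quad s_2:=k_1+(k_1+4)gs_1.
\]

\subsection{Chains}
A \emph{chain} from $X$ is a sequence $T_1,T_2,\dots$ in which $T_i$ is a step from $X\cup T_1\cup\dots\cup T_{i-1}$. We also regard it as the marked set $T=\bigcup T_i$. It is \emph{present} in a pair of sets $(R,Q)$ if $T\sm T^*\subseteq R$ and $T^*\subseteq Q$. A chain of bounded size is present in $(R,Q_\tau)$ with probability
\begin{equation}\label{eq:present}
O\big(\wt(T)\,(\kappa M^{-1/2})^{|T^*|}\big),
\end{equation}
and $\kappa M^{-1/2}\le N^{-\gamma}$ for large $n$.

A $1$-edge $a$ that is a cluster of a regular step is \emph{pendant} if it avoids the defining edges of all later steps. It is \emph{spoiled} if it is pendant and some $2$-edge inside $X\cup T$ meets $a$ in exactly one point, other than its entry.

\begin{lemma}\label{lem:count}
Let $|X|$ be bounded. Among the chains from $X$ of bounded size, those with at least $i\ge0$ irregular steps have total weight $O(N^{-\gamma i})$. Those with a spoiled edge have total weight $O(M^{-1/2}N^{-\gamma})$.
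\end{lemma}

\begin{proof}
By (T1), the simple clusters through a given point have total weight $O(q)$, so the regular steps from a bounded set have total weight $O(1)$. With (T3), this gives the first claim.

For the second, choose the chain with the spoiled edge $a$ omitted, keeping its entry $v$ but giving it weight $1$. The step that contained $a$ contributes $O(1/q)$. Each other step contributes $O(1)$, since the later ones remain steps when $a\sm\{v\}$ is omitted. The spoiling $2$-edge has $k_2-1$ points among $X$ and the points chosen so far. By (T2) there are $O(1)$ choices for its remaining point, and the $1$-edges through that point and $v$ have total weight $O(qM^{-1/2}N^{-\gamma})$.
\end{proof}

\begin{lemma}\label{lem:canon}
Let $T$ be a marked set disjoint from $X$. Suppose that every unmarked point of $T$ lies in a $1$-edge inside $X\cup T$, and that every point of $T$ is joined to $X$ by a path of $1$-edges and $2$-edges inside $X\cup T$. Then $T$ can be written as a chain from $X$ in which every cluster is a component of $H_1[X\cup T]$.
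\end{lemma}

\begin{proof}
Suppose that we have reached $U\subsetneq X\cup T$. If a $1$-edge inside $X\cup T$ meets $U$ and is not contained in it, take the step of type (1) that it defines. Otherwise some $2$-edge $b$ has this property. The components of $H_1[X\cup T]$ that meet $b\sm U$ then avoid $U$ and are clusters, so they form a step of type (2).
\end{proof}

\subsection{Viable pairs}
We wish to forbid the colour red at the points of $Q_t$. A few points may be forced to be red for local reasons, and these must be exempted. Call $y\in V$ \emph{bad} for $R$ if $R$ contains an unmarked chain from $\{y\}$ of size at most $s_0$ with an irregular step. Such a chain is a \emph{witness}. Other points are \emph{good}. By Lemma~\ref{lem:count}, a given point is bad with probability $O(N^{-\gamma})$.

Write $Q^R$ for the set of points of $Q$ that are good for $R$. The pair $(R,Q)$ is \emph{viable} if $R\cup Q^R$ has a proper $r$-colouring in which no point of $Q^R$ is red. Thus $(R,\emptyset)$ is viable exactly when $R$ is not Ramsey, and viability is preserved when $Q$ shrinks.

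Call $(R,Q)$ \emph{exceptional} if one of the following holds.
\begin{itemize}
\item[(E1)] Some subset of $R$ of size at most $s_2$ has no proper red--blue colouring.
\item[(E2)] $R$ contains an unmarked cluster with more than $k_1g$ points.
\item[(E3)] For some $y\in Q$ there is a present chain from $\{y\}$ of size at most $s_2$ that has at least two marks, or a mark and an irregular step, or at least $g$ irregular steps, or a spoiled edge.
\end{itemize}
This property is increasing in both sets. When it holds, it is certified by $O(1)$ points.

\begin{lemma}\label{lem:local}
A.a.s.\ $(R,Q_\tau)$ is not exceptional. If a pair $(R,Q)$ is not exceptional, then every $S\subseteq R\cup Q^R$ with $|S|\le s_2$ has a proper red--blue colouring in which $S\cap Q^R$ is blue.
\end{lemma}

\begin{proof}
Event (E1) has probability $o(1)$ by Remark~\ref{rem:thin}. In (E2) there is a $1$-edge followed by $g$ steps of type (1), which has probability $O(M/N)=o(1)$. By~\eqref{eq:present} and Lemma~\ref{lem:count}, event (E3) has probability
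\[
O\big(\tau\,(\kappa^2M^{-1}+\kappa M^{-1/2}N^{-\gamma}+N^{-1})\big)=o(1).
\]

For the second claim, let $S$ be a minimal counterexample, and mark the points of $S\cap Q^R$. As (E1) fails, there is a mark $y$. By minimality, $S$ is connected. Given an unmarked $u\in S$, colour $S\sm\{u\}$ as required and try both colours on $u$. This gives a $1$-edge and a $2$-edge inside $S$ that meet exactly in $u$. So Lemma~\ref{lem:canon} writes $S\sm\{y\}$ as a nonempty present chain from $\{y\}$.

A pendant edge of this chain is a component of $H_1[S]$, so the preceding observation shows that it is spoiled. As (E3) fails, there is no pendant edge, and the chain has at most one mark. A regular step has at least two clusters, so if the last step were regular it would contain a pendant edge. Hence the last step is irregular. By (E3) again, the chain has no mark and has fewer than $g$ irregular steps.

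Now follow the number of pendant edges along the chain. A regular step creates $k_2-1\ge2$ of them and destroys at most one. A step of type (1) destroys none, because they are components. An irregular step of type (2) destroys at most $k_2$. None is left at the end, so there are at most $k_2g$ regular steps. As (E2) fails, each step has at most $k_1k_2g$ points. The chain therefore has size at most $s_0$ and is a witness for $y$. This contradicts $y\in Q^R$.
\end{proof}

Define the \emph{blocked set}
\[
G(R,Q):=\{z\in V:\ (R,Q)\text{ is viable and }(R,Q\cup\{z\})\text{ is not}\},
\]
and let $f(R,Q):=|G(R,Q)|/N$. For fixed $R$ and $Z$, the pair $(R,Q_t\cup Z)$ loses viability at rate $f(R,Q_t\cup Z)$. Hence, for $0\le t_0\le t_1\le\infty$,
\begin{equation}\label{eq:hazard}
\Ex\int_{t_0}^{t_1}f(R,Q_t\cup Z)\,dt=\PP\big(\text{viability is lost during }(t_0,t_1)\big)\le1.
\end{equation}

\subsection{Replacing a neighbourhood by independent points}
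The next lemma is the core of the proof. It removes the neighbourhood of a small set and replaces the constraints that the neighbourhood imposed by independent ones.

\begin{lemma}\label{lem:replace}
Let $X\subseteq V$ with $1\le|X|\le k_1$. Outside an event of probability $O(N^{-k_1-4})$ one can define a set $U\supseteq X$ and a family $\cP$ of pairs $(Z,L)$ of subsets of $V$ with the properties below. The event, $U$ and $\cP$ depend only on $R$ and $\bQ$ outside $X$; on the event we put $\cP:=\emptyset$. Write $R':=R\sm U$, $Q'_t:=Q_t\sm U$ and $\bQ':=(Q'_t)_{t\le\tau}$.
\begin{enumerate}
\item[(i)] Let $t\le\tau$, and let $\tilde R,\tilde Q$ agree with $R,Q_t$ outside $X$. If $(\tilde R,\tilde Q)$ is viable, then so is $(R',Q'_t)$. If $(R',Q'_t)$ is viable, while $(\tilde R,\tilde Q)$ is neither viable nor exceptional, then $L\subseteq G(R',Q'_t\cup Z)$ for some $(Z,L)\in\cP$.
\item[(ii)] There are $c_i\ge0$, independent of $X$, with $\sum_{i\ge0}c_ie^i=O(\lambda)$, such that for every function $\Psi\ge0$,
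\[
\Ex\Big[|\cP|\sum_{(Z,L)\in\cP}\Psi(R',\bQ',Z,L)\Big]\le\sum_{i\ge0}c_i\,\Ex\,\Psi(R,\bQ,\mathbf Z_i,\mathbf L).
\]
Here $\mathbf Z_i$ is the set formed by $i$ independent uniform points, $\mathbf L$ has law $\nu$, and $R,\bQ,\mathbf Z_i,\mathbf L$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The closure.} A \emph{defect} at a set $D$ is a chain from $D$ of size at most $s_1$, present in $(R,Q_\tau)$, that has an irregular step, a mark or a spoiled edge. For a given bounded $D$, the expected number of defects is $O(N^{-\gamma})$. Start with $D=X$ and, following a fixed rule, add a defect to $D$ as long as one exists. Successive defects are disjoint, so the probability that $(k_1+4)g$ of them are added is $O(N^{-k_1-4})$. Otherwise we stop at a set $D$ with no defect and $|D|\le s_2$, and $D\sm X$ is a present chain from $X$.

Let $\Omega:=R\cup Q_\tau\cup D$. A \emph{branch} is an unmarked regular step from $D$ contained in $R$, and its clusters are \emph{branch edges}. A branch avoids $Q_\tau$, since otherwise marking one of its points would give a defect. Let $U$ be the union of $D$ and all branches. We record six consequences of the absence of defects.

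\smallskip
(a) \emph{A $1$-edge inside $\Omega$ that meets $D$ lies in $D$.} Otherwise it defines a present step of type (1).

(b) \emph{Let $b$ be a $2$-edge that meets $D$ and does not lie in $D$. If each point of $b\sm D$ lies in $Q_\tau$ or in a $1$-edge inside $\Omega$, then $b$ defines a branch.} For each such point take the point itself, as a mark, or a $1$-edge inside $\Omega$ through it. These sets avoid $D$ by (a). Merging those that intersect and marking the points of $Q_\tau$ gives a present step, which must be regular and unmarked.

(c) \emph{A branch edge meets no other $1$-edge inside $\Omega$.} Suppose that an edge of the branch $B$ meets another $1$-edge $a$. If $a\not\subseteq B$, then $a$ defines a step of type (1) after $B$. If $a\subseteq B$, it joins at least two clusters of $B$, and merging them gives an irregular step.

(d) \emph{Two branches $B,B'$ that meet have the same edges and entries.} They share an edge by (c). If $B'\not\subseteq B$, then $B'\sm B$ is a step after $B$ with fewer than $k_2-1$ clusters, which gives a defect. So they have the same edges. If some entry differed, the defining edge of $B'$ would spoil an edge of $B$. We identify such branches, so that distinct branches are disjoint.

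(e) \emph{Every point of a branch is good for $R'$.} Otherwise the branch followed by a witness is a defect.

(f) \emph{A point $y\in Q_\tau\sm D$ is good for $\tilde R$ if and only if it is good for $R'$.} As $R'\subseteq\tilde R$, it suffices to show that a witness $W\subseteq\tilde R$ for $y$ avoids $U$. Suppose not. Let $B:=\emptyset$ if $W$ meets $D$, and otherwise let $B$ be a branch that $W$ meets. By Lemma~\ref{lem:canon}, the set $(\{y\}\cup W\cup B)\sm D$, with $y$ marked, is a defect.

\smallskip
A \emph{selection} picks one point of $L(a,v)$ from each of some branch edges $a$, where $v$ is the entry of $a$. It is \emph{full} if it uses every branch edge. Let $\cP$ consist of all pairs $(Z,L(a,v))$, where $Z$ is a selection and $a$ is a branch edge, with entry $v$, that $Z$ does not use.

\smallskip
\emph{Proof of (i).} The first claim follows from (f) by restricting a colouring. For the second, suppose that $(\tilde R,\tilde Q)$ is not exceptional and that $(R',Q'_t\cup Z)$ is viable for some full selection $Z$, with colouring $\sigma$. We show that $(\tilde R,\tilde Q)$ is viable.

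By (e), $\sigma$ colours every point of $Z$, none of them red. Colour $\tilde R\cup\tilde Q^{\tilde R}$ as follows. Inside $D$, use the red--blue colouring of Lemma~\ref{lem:local}. On $Z$ and outside $U$, use $\sigma$, which is possible by (f). Colour the remaining points of the branches red. Finally, recolour red every point outside $D\cup Q_\tau$ that lies in no $1$-edge inside $\Omega$.

No point of $\tilde Q^{\tilde R}$ is red. By (a) and (c), a red $1$-edge would lie in $D$, or be a branch edge, or avoid $U$. These cases are excluded by the colouring of $D$, by $Z$, and by $\sigma$, respectively. A blue $2$-edge can neither lie in $D$ nor avoid $D$. By (b) it therefore defines a branch, but by (d) all entries are red. Every other colour class is contained in the corresponding class of $\sigma$. So the colouring is proper, as claimed.

Under the assumptions of (i), then, the empty selection preserves the viability of $(R',Q'_t)$ and no full selection does. Take a maximal selection $Z$ that preserves it, and a branch edge $a$ that $Z$ does not use. Then $L(a,v)\subseteq G(R',Q'_t\cup Z)$.

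\smallskip
\emph{Proof of (ii).} We sum over all candidates for the chain $D\sm X$ and for a set of $j\ge1$ disjoint branches from $D$, keeping only the condition that they are present. For a fixed candidate, presence depends only on what happens in $U$, so it is independent of $(R',\bQ')$. The law of $(R',\bQ')$ is that of $(R,\bQ)$ conditioned on avoiding $U$, an event of probability at least $2^{-|U|}$. We may therefore replace $(R',\bQ')$ by $(R,\bQ)$ at the cost of a factor $2^{|U|}=e^{O(j)}$. Also $|\cP|=e^{O(j)}$.

Order the branches, which introduces a factor $1/j!$, and drop the condition that they are disjoint. There are $e^{O(j)}$ ways to decide which branch edge supplies $L$ and which $i<jk_2$ edges supply $Z$. Fix these, the set $L$, and the $i$ selected points. For the branch that supplies $L$, its defining edge and the edge supplying $L$ have total weight $O(q^{2-k_2}\nu(L))$, by (S2). Each other branch has $O(q^{1-k_2})$ possible defining edges, by (T1). Each remaining branch edge contributes $O(q)$ by (T1), or $O(q/N)$ by (S1) if it supplies a selected point. The probability that a branch is present is $O(\lambda)$ times its weight. So the branches contribute at most $(C\lambda)^jN^{-i}\nu(L)$ in total, for a constant $C$.

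The chains $D\sm X$ contribute $O(1)$. After enlarging $C$, we may thus take $c_i:=\sum_{j>i/k_2}(C\lambda)^j/j!$.
\end{proof}

\subsection{The lifetime}
Let $Y(R,\bQ)$ be the measure of the set of $t\in[0,\tau]$ for which $(R,Q_t)$ is viable. Put
\[
\Phi(p):=\Ex Y,\qquad G_t:=G(R,Q_t),\qquad I(p):=\int_0^\tau\Ex f(R,Q_t)\,dt.
\]
The pair $(R,Q_\tau)$ is viable with probability at most $\Phi/\tau$. So~\eqref{eq:hazard} gives
\begin{equation}\label{eq:basic}
1-\pi\le I+\Phi/\tau,\qquad \int_\tau^\infty\Ex f(R,Q_t)\,dt\le\Phi/\tau.
\end{equation}
We prove three estimates. The first says that the lifetime is short as soon as the Ramsey property has positive probability.

\begin{lemma}\label{lem:var}
$\pi(p)^{1/2}\,\Phi(p)=O(\sqrt M)$.
\end{lemma}

\begin{proof}
Put $\delta(R,\bQ,Z,L):=\int_0^\tau\mathbf 1[L\subseteq G(R,Q_t\cup Z)]\,dt$. Fix $R$ and $Z$, and write $f_t:=f(R,Q_t\cup Z)$. If $f_t>0$, viability is lost no later than the next arrival in $G(R,Q_t\cup Z)$. Given the process up to time $t$, this takes expected time $1/f_t$. Writing $\delta^2$ as a double integral and using (S3) and~\eqref{eq:hazard}, we get
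\begin{equation}\label{eq:delay}
\Ex\,\delta(R,\bQ,Z,\mathbf L)^2\le2\,\Ex\int_0^\tau\frac{\Lambda(G(R,Q_t\cup Z))}{f_t}\,dt=O\Big(\Ex\int_0^\tau f_t\,dt\Big)=O(1),
\end{equation}
where $0/0$ is read as $0$.

Let $Y^\circ(R,\bQ)$ equal $0$ if $(R,Q_\tau)$ is exceptional and $Y(R,\bQ)$ otherwise. Let $\bar Y(R)$ be its average over $\bQ$. The inequalities of Efron--Stein and Jensen give
\[
\Var\bar Y\le\Ex\sum_{x\in R}\big(Y^\circ(R,\bQ)-Y^\circ(R\sm\{x\},\bQ)\big)^2.
\]
If $(R,Q_\tau)$ is exceptional, only the $O(1)$ points of a fixed certificate can contribute. This case gives $o(\tau^2)=o(M)$.

Otherwise we may replace $Y^\circ$ by $Y$ in both terms. A point $x$ that lies in no $1$-edge inside $R\cup Q_\tau$ contributes nothing: it belongs to no witness, and if it is not already coloured it can be made red. So let $x\in a\subseteq R\cup Q_\tau$ for a $1$-edge $a$, and apply Lemma~\ref{lem:replace} with $X=a$. Apply part (i) to $R$ and to $R\sm\{x\}$, at each time when exactly one of them gives a viable pair. This yields
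\[
|Y(R,\bQ)-Y(R\sm\{x\},\bQ)|\le\sum_{(Z,L)\in\cP}\delta(R',\bQ',Z,L).
\]
By Cauchy--Schwarz, part (ii) and~\eqref{eq:delay}, the right side has second moment $O(1)$. On the event excluded in Lemma~\ref{lem:replace} we use the bound $\tau$ instead, which adds $o(1)$. These bounds are independent of the event $a\subseteq R\cup Q_\tau$, which has probability $O(\hp^{k_1})$. Summing over $a$ gives $\Var\bar Y=O(M)$.

Since $\bar Y=0$ when $R$ is Ramsey, $\pi\cdot(\Ex\bar Y)^2\le\Var\bar Y$. Finally, $\Phi=\Ex\bar Y+o(\tau)$.
\end{proof}

The second estimate bounds the first moment of the blocked density by a quantity that is at most quadratic in it. This will force the blocked set to have constant density for a positive share of the time.

\begin{lemma}\label{lem:block}
$\displaystyle I(p)\le O(\lambda)\Big(\int_0^\tau\Ex\Lambda(G_t)\,dt+\Phi/\tau\Big)+o(1)$.
\end{lemma}

\begin{proof}
We have $I=\int_0^\tau\PP(y\in G_t)\,dt$ for a uniform point $y$. The part of this integral where $(R,Q_t\cup\{y\})$ is exceptional is the probability that viability is lost before time $\tau$ and the pair is exceptional at that moment. This is $o(1)$ by Lemma~\ref{lem:local}.

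For the rest, apply Lemma~\ref{lem:replace} with $X=\{y\}$. The excluded event contributes $o(1)$. If $y\in G_t$, then part (i), applied to $Q_t$ and then to $Q_t\cup\{y\}$, gives $(Z,L)\in\cP$ with $L\subseteq G(R',Q'_t\cup Z)$. By part (ii),
\[
I\le\sum_{i\ge0}c_i\int_0^\tau\Ex\Lambda\big(G(R,Q_t\cup\mathbf Z_i)\big)\,dt+o(1).
\]
Exactly $i$ points arrive in $(t,t+i]$ with probability at least $e^{-i}$, so the integrand is at most $e^i\,\Ex\Lambda(G_{t+i})$. Hence $I\le O(\lambda)\int_0^\infty\Ex\Lambda(G_t)\,dt+o(1)$. By (S3) and~\eqref{eq:basic}, the integral over $t>\tau$ is $O(\Phi/\tau)$.
\end{proof}

The third estimate says that $1$-edges inside the blocked set make the lifetime fall as $p$ grows.

\begin{lemma}\label{lem:deriv}
There is a constant $C$ such that $\displaystyle p^{k_1}\int_0^\tau\Ex\,e(H_1[G_t])\,dt\le-Cp\,\Phi'(p)+o(M)$.
\end{lemma}

\begin{proof}
Fix $t$, and let $\chi(R)$ be the indicator that $(R,Q_t)$ is viable. Let $P_t^+$ and $P_t^-$ count the $x\in R$ for which $\chi(R\sm\{x\})-\chi(R)$ equals $1$ and $-1$, respectively. Russo's formula gives $-p\Phi'=\int_0^\tau\Ex(P_t^+-P_t^-)\,dt$. A point counted by $P_t^-$ lies in every witness of some bad point of $Q_t$. So $\Ex P_t^-=O(\tau N^{-\gamma})$, and
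\begin{equation}\label{eq:russo}
\int_0^\tau\Ex P_t^+\,dt\le-p\Phi'+o(M).
\end{equation}

Let $a\subseteq G_t$ be a $1$-edge. Then $\chi(R)=1$. Every proper colouring of $a$ has a point that is not red. Hence $\chi(R\cup a)=0$, unless some $y\in Q_t$ has a witness $W\subseteq R\cup a$ that meets $a$. For given $y$ and $W$, (T3) shows that the sum of $p^{|W\cup a|}$ over the $1$-edges $a$ meeting $W$ is $O(p^{|W|})$. By Lemma~\ref{lem:count}, therefore,
\begin{equation}\label{eq:plant}
p^{k_1}\Ex\,e(H_1[G_t])\le\sum_ap^{k_1}\PP\big(\chi(R)=1,\ \chi(R\cup a)=0\big)+O(\tau N^{-\gamma}).
\end{equation}

Add the points $x_1,\dots,x_{k_1}$ of $a$ to $R$ one at a time. On the event in~\eqref{eq:plant}, some $x_j$ changes $\chi$ from $1$ to $0$. Let $R^*$ be an independent copy of $R$. The term of $a$ in~\eqref{eq:plant} is then at most
\[
\sum_{j=1}^{k_1}\PP\big(x_1,\dots,x_j\in R,\ \ x_{j+1},\dots,x_{k_1}\in R^*,\ \ \chi(R\sm\{x_j\})=1,\ \ \chi(R)=0\big).
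\]
So the sum in~\eqref{eq:plant} is at most $\Ex[P_t^+\Delta]$, where $\Delta:=\Delta_1(H_1[R\cup R^*])$. If $\Delta>s_2^{k_1}$, then $R\cup R^*$ contains a chain of $(k_1+4)g$ steps of type (1) from a single point. This has probability $O(N^{-k_1-3})$, and $P_t^+\Delta\le N^{k_1+1}$ always. Hence $\Ex[P_t^+\Delta]\le s_2^{k_1}\Ex P_t^++O(N^{-2})$. Now integrate over $t$ and use~\eqref{eq:russo}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{The $0$-statement.} Lemma~\ref{lem:block} and (S3) give $I\le O(\lambda)(I+\Phi/\tau)+o(1)$. So there is $c>0$, independent of $\kappa$, such that $I\le\Phi/\tau+o(1)$ for $\lambda\le c$. For such $\lambda$, \eqref{eq:basic} and Lemma~\ref{lem:var} give
\[
1-\pi(p)\le O\big(\kappa^{-1}\pi(p)^{-1/2}\big)+o(1).
\]
Fix $0<\eps\le1/2$. If $\pi(c\hp)\ge\eps$ for infinitely many $n$, then taking $p=p_\eps$ and $\kappa$ large gives a contradiction. Thus $\pi(c\hp)\to0$, and $[p_\eps,p_{1-\eps}]\subseteq[c\hp,\lambda_0\hp]$ for large $n$.

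\smallskip
\emph{The upper bound.} Let $c\le\lambda\le\lambda_0$. By (S3), for each $\theta>0$ there is $\eta>0$ such that $\Lambda(G)>\theta|G|/N$ implies $\Lambda(G)\ge\eta$. Therefore
\[
\int_0^\tau\Ex\Lambda(G_t)\,dt\le\theta I+J,\qquad\text{where }J:=\int_0^\tau\PP(\Lambda(G_t)\ge\eta)\,dt.
\]
For a small enough constant $\theta$, Lemma~\ref{lem:block} gives $I\le O(J+\Phi/\tau)+o(1)$. By supersaturation, the left side in Lemma~\ref{lem:deriv} is at least $\zeta c^{k_1}MJ$. Combining these with~\eqref{eq:basic}, we obtain a constant $C_1$, independent of $\kappa$, with
\[
1-\pi(p)\le C_1\Big(\frac{\Phi(p)}\tau-\frac{p\,\Phi'(p)}M\Big)+o(1).
\]
On $[p_\eps,p_{1-\eps}]$ we have $1-\pi\ge\eps$, and $\Phi=O(\sqrt{M/\eps})$ by Lemma~\ref{lem:var}. Choose $\kappa$ so large that $C_1\Phi/\tau\le\eps/4$ there. Then $-p\Phi'\ge\eps M/(2C_1)$ throughout this interval, for large $n$. Since $\Phi\ge0$, integration gives
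\[
\frac{\eps M}{2C_1}\log\frac{p_{1-\eps}}{p_\eps}\le\Phi(p_\eps)=O\big(\sqrt{M/\eps}\big).
\]

\smallskip
\emph{The lower bound.} Let $\xi$ be the indicator that $R$ is Ramsey, and let $E:=e(H_1[R])$. By (T3), $\Var E=O(M)$. A point whose removal destroys the Ramsey property lies in a $1$-edge inside $R$. So Russo's formula gives
\begin{align*}
p\,\pi'(p)&\le k_1\sum_ap^{k_1}\PP(R\cup a\text{ is Ramsey and }R\sm a\text{ is not})\\
&\le\frac{k_1}{(1-p)^{k_1}}\sum_ap^{k_1}\PP(R\cup a\text{ is Ramsey and }R\text{ is not})
=\frac{k_1\operatorname{Cov}(\xi,E)}{(1-p)^{k_1}}=O(\sqrt M).
\end{align*}
Integrating gives $1-2\eps\le O(\sqrt M)\log(p_{1-\eps}/p_\eps)$. \qed

\section{Auxiliary results for partition-regular matrices}\label{sec:aux}

We use two known facts. First, a Rado matrix satisfies $m(A)>1$, and $d_A(I)=|I|$ whenever $|I|\le2$; see~\cite{RR97} and~\cite[Proposition~4.3]{HST}. Second, if $A$ is an invariant $\ell\times k$ Rado matrix and $\eta>0$, then every subset of $[n]$ of size at least $\eta n$ contains $\Omega_\eta(n^{k-\ell})$ solutions when $n$ is large. This is the supersaturated form of Szemer\'edi's theorem, due to Frankl, Graham and R\"odl~\cite{FGR}. We also use that an affine subspace of dimension $d$ contains at most $n^d$ vectors with entries in $[n]$.

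\begin{lemma}\label{lem:examples}
Let $A$ be an $\ell\times k$ Rado matrix.
\begin{enumerate}
\item[(i)] If $A$ is strongly balanced, it has no zero column and $1-1/m(A)=\ell/(k-1)$.
\item[(ii)] If $k=\ell+2$, then $A$ is strongly balanced.
\item[(iii)] If $\ell=1$, all coefficients are nonzero, and no set of between $3$ and $k-2$ coefficients sums to zero, then $A$ is strongly balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Taking singletons in Definition~\ref{def:bal} gives $\rk A_J>|J|\ell/(k-1)$ for $1\le|J|\le k-2$. In particular, no column is zero. For $I=[k]\sm J$ the inequality reads $d_A(I)-1>(|I|-1)(1-\ell/(k-1))$, while for $I=[k]$ the two sides are equal.

(ii) Let $W$ be the span of the restrictions of $(1,\dots,1)$ and of $x$ to the sets $J_i$, extended by zero. It suffices to show that $\dim AW\ge t$. If some $|J_i|\ge2$, then $\dim W\ge t+1$. The vectors of $W$ share a zero coordinate, so $\dim(W\cap\ker A)\le1$. If all $J_i$ are singletons, then $\dim W=t$. The vectors of $W$ now share two zero coordinates, so $W\cap\ker A=0$.

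(iii) The condition fails only if all $2t$ numbers vanish. As the entries of $x$ are distinct, this forces $|J_1|\ge3$. The terms of $Ax$ outside $\bigcup J_i$ then sum to zero, so there are at least two of them and $|J_1|\le k-2$. This contradicts the hypothesis.
\end{proof}

For the rest of this section, let $A_1,A_2$ be as in Theorem~\ref{thm:Rado}, with $A_i$ of size $\ell_i\times k_i$. Let $H_i$ be the hypergraph on $[n]$ whose edges are the sets of entries of the solutions of $A_ix=0$. Put
\[
\alpha:=1/m(A_1,A_2),\qquad\beta:=1/m(A_2),\qquad\mu:=1-\beta=\ell_2/(k_2-1),\qquad d:=d_{A_1}.
\]

\begin{lemma}\label{lem:exp}
We have $\alpha<\beta$. For every nonempty $I\subseteq[k_1]$ we have $d(I)-\alpha|I|\ge\mu$, with equality exactly when $I=[k_1]$. Consequently $M=\Theta(n^\mu)$ and $q=\Theta(n^{-\beta})$.
\end{lemma}

\begin{proof}
Put $\beta_1:=1/m(A_1)<\beta$. Balancedness gives $d(I)\ge1+\beta_1(|I|-1)$, with equality for $I=[k_1]$. Hence
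\[
\frac{d(I)-\mu}{|I|}\ge\beta_1+\frac{\beta-\beta_1}{|I|},
\]
again with equality for $I=[k_1]$. The right side strictly decreases in $|I|$. So the left side has its unique minimum at $I=[k_1]$, and this minimum is $\alpha=\beta_1+(\beta-\beta_1)/k_1<\beta$. Finally, $e(H_1)=\Theta(n^{d([k_1])})$.
\end{proof}

\begin{lemma}\label{lem:steps}
Condition {\rm(T3)} holds for some $\gamma>0$.
\end{lemma}

\begin{proof}
Below, $\gamma$ is sufficiently small in terms of $A_1$ and $A_2$. Consider the steps of type (1) whose solution meets $U$ in a given set $I$ of positions. By Lemma~\ref{lem:exp}, their total weight is at most a constant times
\begin{equation}\label{eq:type1}
n^{d([k_1])-d(I)}\,\hp^{k_1-|I|}=n^{\mu-(d(I)-\alpha|I|)}\le n^{-\gamma}.
\end{equation}

For a step of type (2), label its points and record its \emph{shape}. This consists of the marks, the partition into clusters $K_1,\dots,K_t$, a connected family of solutions of $A_1$ covering each cluster that is not a single point, and a solution $x$ of $A_2$ that gives the defining edge. Solutions are recorded as tuples of labels and elements of $U$. There are $O_s(1)$ shapes, so we fix one that occurs.

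Let $W_i$ be the space of rational-valued functions on the labels of $K_i$ that satisfy its recorded $A_1$-equations. We claim that $n^{\dim W_i}\wt(K_i)$ is $O(M)$, and is $O(Mn^{-\gamma})$ if $K_i$ is not simple. This is clear for a single mark. Otherwise, add the solutions in a connected order. The first contributes $O(M)$, and each later one that has a new point contributes at most the factor~\eqref{eq:type1}. Each mark contributes a further factor $q/\hp=O(n^{-\gamma})$. This proves the claim.

Define a linear map $\rho:\bigoplus W_i\to\mathbb Q^{\ell_2}$ by evaluating a function on the tuple $x$, with value $0$ on $U$, and applying $A_2$. Two steps of our shape differ by an element of $\ker\rho$. So their total weight is $O(M^tn^{-\rk\rho})$, with an extra factor $n^{-\gamma}$ if some cluster is not simple.

Each $W_i$ contains the constants, because $A_1$ is invariant. It also contains the values taken on $K_i$ by any actual step of our shape. Hence the image of $\rho$ contains the vectors of Definition~\ref{def:bal}, where $J_i$ is the set of positions of $x$ in $K_i$. If $t\le k_2-2$, then $\rk\rho>t\mu$, and we are done. If $t=k_2-1$, the image contains $k_2-1$ columns of $A_2$, so $\rk\rho=\ell_2=t\mu$. In this case an irregular step has a cluster that is not simple, and we are done again.
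\end{proof}

\section{Proofs of Theorems~\ref{thm:Rado} and~\ref{thm:graphs}}\label{sec:apps}

In both cases we verify the hypotheses of Theorem~\ref{thm:main}, with $\gamma$ sufficiently small.

\begin{proof}[Proof of Theorem~\ref{thm:Rado}]
Let $V=[n]$, and let $H_i$ be the hypergraph of solutions of $A_ix=0$. Lemma~\ref{lem:exp} gives $q\le\hp$ and $M\ge n^{3\gamma}$.

\emph{Tameness.} Prescribing one or two entries of a solution lowers the dimension by one or two. So for $j=1,2$,
\begin{equation}\label{eq:deg}
\Delta_j(H_1)\hp^{k_1}=O(qn^{1-j}),\qquad\Delta_j(H_2)=O(n^{k_2-\ell_2-j})=O(q^{1-k_2}n^{1-j}).
\end{equation}
Since $M=O(n)$ and $A_2$ has no zero column, (T1) and (T2) follow. Lemma~\ref{lem:steps} gives (T3).

\emph{Spreadness.} Let $L(a,v)$ consist of the two smallest elements of $a\sm\{v\}$, and let $\nu$ be uniform on pairs. Then (S3) is clear, and (S1) follows from~\eqref{eq:deg}. For (S2), choose $a\supseteq L$, then $v\in a$, and then $b\supseteq\{u,v\}$. There are $O(\Delta_2(H_1)\Delta_2(H_2))=O(\hp^{-k_1}q^{2-k_2}n^{-2})$ choices.

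\emph{Supersaturation.} If $\Lambda(G)\ge\eta$, then $|G|\ge\sqrt\eta\,n$, and the theorem of~\cite{FGR} applies.

\emph{Non-local Ramseyness.} This is Theorem~\ref{thm:AHP} together with the hypothesis on small sets.
\end{proof}

The matrix of $k$-term progressions is invariant and balanced, has $m=k-1$, and is strongly balanced by Lemma~\ref{lem:examples}. So Corollary~\ref{cor:vdW} follows from Theorem~\ref{thm:Rado}, Zohar's $0$-statement~\cite{Zoh} and Remark~\ref{rem:thin}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $V=E(K_n)$, and let $H_i$ consist of the edge sets of the copies of $F_i$. For $J\subseteq V$, let $v(J)$ be the number of vertices that $J$ covers. Put $\alpha:=1/m_2(F_1,F_2)$, $\beta:=1/m_2(F_2)$, $\mu:=2-\beta$ and $\hp:=n^{-\alpha}$. With $\beta_1:=1/m_2(F_1)$, every nonempty $I\subseteq E(F_1)$ has $v(I)\ge2+\beta_1(|I|-1)$, with equality for $E(F_1)$. The computation of Lemma~\ref{lem:exp} then gives $\alpha<\beta$ and
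\begin{equation}\label{eq:g1}
v(I)-\alpha|I|\ge\mu,\quad\text{with equality exactly when }I=E(F_1).
\end{equation}
So $M=\Theta(n^\mu)$ and $q=\Theta(n^{-\beta})$. For nonempty $J\subseteq E(F_2)$, strict $2$-balancedness gives
\begin{equation}\label{eq:g2}
v(J)-\beta|J|\ge\mu,\quad\text{with equality exactly when }|J|\in\{1,k_2\}.
\end{equation}

\emph{Tameness.} Condition (T1) follows from $\Delta_1(H_i)=O(n^{v(F_i)-2})$. Two edges cover at least three vertices, so $\Delta_2(H_1)\hp^{k_1}=O(q/n)$, while $\sqrt M=O(n^{1-\beta/2})$. The graph $F_2$ has minimum degree at least two, so $\Delta_{k_2-1}(H_2)=O(1)$. This gives (T2).

For steps of type (1), (T3) follows from~\eqref{eq:g1}. Adding copies of $F_1$ one at a time, we see in the same way that every cluster $K$ of bounded size has $n^{v(K)}\wt(K)=O(M)$, with a polynomial saving unless $K$ is simple. Now consider the steps of type (2) whose defining copy of $F_2$ meets $U$ in $I$ and the clusters in $J_1,\dots,J_t$. Choose this copy first and then the clusters. The total weight is $O(n^\omega)$, where by~\eqref{eq:g2}
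\[
\omega=v(F_2)-v(I)+\sum_i\big(\mu-v(J_i)\big)\le\beta\Big(k_2-|I|-\sum_i|J_i|\Big)=0.
\]
The inequality is strict unless $I$ and all $J_i$ are singletons. In that case an irregular step has a cluster that is not simple. This proves (T3).

\emph{Spreadness.} For a copy $a$ of $F_1$ and an edge $h\in a$, let $L(a,h)$ be the set of edges of $a$ that are vertex-disjoint from $h$. Let $\nu$ be its law for a uniform pair $(a,h)$. There are boundedly many isomorphism types of $L$, each of probability at least $1/k_1$, and $L$ is uniform given its type. So $\nu(L)=\Theta(n^{-v(L)})$ for every $L$ that occurs. Two disjoint edges cover four vertices, which gives (S1). Given $h$ and $L$, there are $O(\hp^{-k_1}qn^{-v(L)})$ copies $a$ with $L(a,h)=L$. Together with (T1), this gives (S2). Every $L$ has two disjoint edges, which gives (S3).

\emph{Supersaturation.} If $\Lambda(G)\ge\eta$, then $G$ has $\Omega(n^{v(L)})$ copies of some type $L$. By hypothesis, $F_1$ is a subgraph of a blow-up of $L$. Positive density of a graph implies positive density of each of its blow-ups~\cite{ES}, so $G$ has $\Omega(n^{v(F_1)})$ copies of $F_1$.

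\emph{Non-local Ramseyness.} This follows from the two halves of the Kohayakawa--Kreuter conjecture~\cite{MNS,CMSW} and Remark~\ref{rem:thin}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Our method does not reach the case $m(A_1)=m(A_2)$, which includes the symmetric random Rado theorem. There, a typical solution of $A_1x=0$ meets others, and property (c) in the proof of Lemma~\ref{lem:replace} fails. We conjecture that the window for the symmetric van der Waerden property also has relative width $\Theta(M^{-1/2})$, where now $M$ has the order of $np$.

It would also be interesting to remove the supersaturation hypothesis. This is needed to treat non-invariant $A_1$, or cliques $F_1$. The difficulty is that a blocked set of positive density may then contain no $1$-edge.

Finally, we have determined the scale of the transition but not its profile. We do not know whether $\pi\big(p_{1/2}(1+xM^{-1/2})\big)$ converges for every real $x$, or whether its subsequential limits are Gaussian distribution functions.

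\end{document}
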